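\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2.}}

\title[Trudinger-Moser extremals for fractal measures]{On the sharp Trudinger-Moser inequality for fractal measures and its extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of extremal functions for the critical Trudinger-Moser inequality, and for its improvement of Adimurthi-Druet type, when the exponential is integrated against a measure of fractional dimension and no symmetry is available. The result covers the classical self-similar fractals, hyperbolic Julia sets, convex cocompact limit sets and semialgebraic sets with arbitrary singularities, in bounded domains and in the entire space. For every Frostman measure we identify the concentration level with a constant of Onofri type. We also obtain two nonexistence results. The first gives the optimal modulus of continuity for a weight. The second shows that, for a union of two Cantor sets, attainability depends on the arithmetic of their relative position.
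\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $q=N/(N-1)$, and let $\omega$ be the measure of the unit sphere of $\R^N$. For a bounded domain $\Omega\subset\R^N$, the inequality of Trudinger \cite{Tru} and Moser \cite{Mos} reads
\begin{equation}\label{TM}
\sup_{u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_N\le1}\int_\Omega e^{\mu|u|^q}\dd y<\infty
\quad\Longleftrightarrow\quad \mu\le N\omega^{\frac1{N-1}}.
\end{equation}
Compactness is lost at the critical exponent. Nevertheless the supremum is attained, as was shown by Carleson and Chang \cite{CC} for balls and by Flucher \cite{Flu} and Lin \cite{Lin} for general domains.

There are two ways to give \eqref{TM} a fractional dimension. The first is to work with radial functions and real powers of the radius. Extremals are then well understood: see \cite{HL}, the recent dual approach of Li and Sun \cite{LS}, and the paper of de Oliveira and do \'O \cite{dOdO}, our starting point, which treats an inequality of Adimurthi-Druet type \cite{AD} on the entire space. For the weight $|y|^{d-N}$ on general domains see \cite{CR,CNR}.

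The second way is to integrate over a set which has fractional dimension. Given $0<d\le N$, we call a nonzero compactly supported Borel measure $\nu$ on $\R^N$ a \emph{$d$-Frostman measure} if
\begin{equation}\label{Frost}
\nu(B(x,r))\le Ar^d\quad\mbox{for all } x\in\R^N,\ r>0.
\end{equation}
Cianchi \cite{Cia} (see also \cite{FM}) proved that under this condition
\begin{equation}\label{Cianchi}
\sup_{u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_N\le1}\int_\Omega e^{\mu_d|u|^q}\dd\nu<\infty,
\qquad \mu_d=d\,\omega^{\frac1{N-1}}.
\end{equation}
To our knowledge, the extremal problem for \eqref{Cianchi} has not been solved for any of the classical fractals. The known proofs compute the concentration level from a radial problem or from an explicit solution of a Liouville equation, and then exceed it with an explicit test function. A fractal measure cannot be symmetrized, has in general a continuum of blow-up limits, and offers no explicit solution.

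In this paper we solve the problem for a large class of measures, and we show that it can have a negative answer outside this class. Let $\Omega$ be a bounded Lipschitz domain or the entire space, and put $\iota=0$ in the first case and $\iota=1$ in the second. Functions in $X=W^{1,N}_0(\Omega)$ are extended by zero, and
\[
\|u\|^N=\|\nabla u\|_N^N+\iota\|u\|_N^N,\qquad \lambda(\Omega)=\inf_{0\ne u\in X}\frac{\|u\|^N}{\|u\|_N^N},
\]
where $\|\cdot\|_s$ refers to Lebesgue measure. Thus $\lambda(\R^N)=1$. We study
\begin{equation}\label{SUP}
AD(\eta,\nu,\Omega)=\sup_{\|u\|=1}J(u),\qquad
J(u)=\int\Big(e^{\mu_d(1+\eta\|u\|_N^N)^{\frac1{N-1}}|u|^q}-1\Big)\dd\nu .
\end{equation}
With $a=dq$ and $c_0=(N\omega a^{N-1})^{-1}$ we also define
\begin{equation}\label{Onofri}
E(w)=c_0\big(\|w\|^N-\eta\|w\|_N^N\big),\quad
\Phi(w)=e^{-E(w)}\int e^{|w|}\dd\nu,\quad
Z=\limsup_{\|w\|\to\infty}\Phi(w).
\end{equation}
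Our first result holds for every Frostman measure. It says that the constant $Z$ of the Onofri type functional $\Phi$ is exactly the concentration level of \eqref{SUP}.

\begin{theorem}\label{thm-level}
Let $\nu$ be a $d$-Frostman measure and $0\le\eta<\lambda(\Omega)$. Then
\begin{itemize}
\item[$(1)$] $AD(\eta,\nu,\Omega)<\infty$;
\item[$(2)$] $Z$ is the largest value of $\limsup_j J(u_j)$ among sequences with $\|u_j\|=1$ and $u_j\rightharpoonup0$;
\item[$(3)$] if $AD(\eta,\nu,\Omega)>Z$, then every maximizing sequence is precompact in $X$.
\end{itemize}
\end{theorem}

To exceed $Z$ we need a hypothesis on the magnifications $\nu^{x,r}(F)=r^{-d}\nu(x+rF)$, whose limits are, up to normalization, the micro-measures of Furstenberg \cite{Fur}. We say that a $d$-Frostman measure $\nu$ is \emph{recurrent} if there is $\kappa\ge1$ with the following property. For all small $\delta>0$, all $x\in\supp\nu$ and all $0<r\le\delta$, there exist $x'\in B(x,\delta)$, $s\in[\delta^\kappa,\delta]$ and an orthogonal map $\mathsf R$ such that
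\begin{equation}\label{rec}
\int f\dd\nu^{x,r}\le\int f\circ\mathsf R\dd\nu^{x',s}+\delta
\end{equation}
for every $1$-Lipschitz $f\ge0$ vanishing outside the unit ball. In words, whatever is seen at an arbitrarily small scale is already seen nearby, with accuracy $\delta$, at a scale polynomial in $\delta$. Our main result is the following.

\begin{theorem}[Existence]\label{thm-main}
Let $\nu=h\nu_0$ with $\nu(\Omega)>0$, where $\nu_0$ is a recurrent $d$-Frostman measure and $h$ is a positive function on $\supp\nu_0$ with modulus of continuity $o(|\log t|^{-1/(N-1)})$ as $t\to0$. Then $AD(\eta,\nu,\Omega)$ is attained, and all maximizing sequences are precompact, in the following cases:
\begin{itemize}
\item[$(1)$] $N\ge3$ and $0\le\eta<\lambda(\Omega)$;
\item[$(2)$] $N=2$ and $0\le\eta<\eta_0$, for some $\eta_0=\eta_0(\nu,\Omega)>0$.
\end{itemize}
\end{theorem}

The hypothesis holds in many situations. Below, $\cH^d$ on a set means the restriction of Hausdorff measure to that set, with $d>0$ its dimension. The sets may lie in a subspace of $\R^N$.

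\begin{theorem}[Examples]\label{thm-ex}
The following are recurrent $d$-Frostman measures:
\begin{itemize}
\item[$(1)$] $\cH^d$ on a self-similar set of finite type satisfying the open set condition, such as the Cantor set, the von Koch curve, the Sierpi\'nski gasket and carpet, or the Menger sponge;
\item[$(2)$] $\cH^d$ on the Julia set of a hyperbolic rational map, or on the limit set of a nonelementary convex cocompact Kleinian group, provided the set omits $\infty$;
\item[$(3)$] a nonatomic strongly separated self-similar measure with ratios $r_i$ and probabilities $p_i>0$, where $d=\min_i\log p_i/\log r_i$;
\item[$(4)$] $\cH^d$ on a compact semialgebraic set or on a closed $C^{1,\gamma}$ submanifold;
\item[$(5)$] $|y|^{d-N}\dd y$ on a ball centered at the origin.
\end{itemize}
\end{theorem}

Item (5) gives a new proof, for Lipschitz domains, of the existence theorems in \cite{CC,Flu,Lin,CR,CNR}. For $\eta>0$ and Lebesgue measure see Yang \cite{Yang} and, on the entire space, Nguyen \cite{Ngu}. The restriction on $\eta$ for $N=2$ cannot be removed: Mancini and Thizy \cite{MT} proved nonexistence for Lebesgue measure on smooth planar domains when $\eta$ is close to $\lambda(\Omega)$.

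The next theorem shows that the condition on $h$ is optimal, and that recurrence cannot be replaced by the two-sided bound $\nu(B(x,r))\asymp r^d$ on the support.

\begin{theorem}[Nonexistence]\label{thm-non}
Let $\Omega$ be the open unit ball.
\begin{itemize}
\item[$(1)$] Let $\nu_0$ be a $d$-Frostman measure carried by $\Omega$ with $\nu_0^{0,t}\ge\nu_0$ for some $t\in(0,1)$, and let
\[
h_M(y)=\exp\big(-M(\log(e/|y|))^{-\frac1{N-1}}\big).
\]
Then $AD(0,h_M\nu_0,\Omega)$ is not attained for $M$ large.
\item[$(2)$] Let $\cC$ be the middle third Cantor set on a coordinate axis, and let $\nu_b$ be $\cH^d$ on $3^{-\ell}(\cC\cup(\cC-b))$, $d=\log2/\log3$. If $\ell$ is large, then $AD(0,\nu_b,\Omega)$ is attained for every rational $b\in\cC$, and it is not attained for uncountably many $b\in\cC$.
\end{itemize}
\end{theorem}

Item (1) applies to Lebesgue measure and to the Cantor measure, and $h_M$ has modulus of continuity $O(|\log t|^{-1/(N-1)})$. Thizy \cite{Thi} found a related threshold for perturbations of the nonlinearity in the plane. Item (2) is reminiscent of the arithmetic effects found by Ayer and Strichartz \cite{AS} for intervals of maximal density.

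Let us describe the method. The comparison with the concentration level is the strategy of \cite{CC}. The use of Onofri's inequality to bound that level appears, for the disk, in Iula and Mancini \cite{IM}, and the energy $E$ is that of Tintarev \cite{Tin}. Proposition~\ref{prop-str} is a quantitative relative of the description of concentration by Moser functions in \cite{AT}, and Proposition~\ref{prop-dist} is modeled on the Adams-Garsia lemma \cite{Ada}. The new point is that we never compute $Z$ or look for a limiting profile. We cut the long logarithmic neck out of a concentrating function and place its core on a larger copy of the same piece of $\nu$. With a neck of length comparable to $k$, this costs $o(k^{-1/(N-1)})$, while the region far from the core contributes $ck^{-1/(N-1)}$. No Euler-Lagrange equation is used. We do not treat measures of unbounded support, such as those of \cite{dOdO,Ngu}, nor self-similar sets which satisfy only the open set condition.

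Section~\ref{sec-pre} contains the preliminary estimates. Theorem~\ref{thm-level} is proved in Section~\ref{sec-ineq}, Theorems~\ref{thm-main} and~\ref{thm-ex} in Section~\ref{sec-ext}, and Theorem~\ref{thm-non} in Section~\ref{sec-non}.

\section{Notations and preliminary results}\label{sec-pre}

We write $K=\supp\nu$ and $B_r=B(0,r)$, and we fix $\eta_1$ with $0\le\eta\le\eta_1<\lambda(\Omega)$. Unless otherwise stated, $c,C>0$ depend only on $N,d,A,\Omega,\eta_1$ and a ball containing $K$. The Lebesgue mean of $f$ on $B$ is $f_B$. When a center $x$ is fixed, $\bar f(r)$ is the mean of $f$ on $\partial B(x,r)$. If $B$ is $B(x,r)$ or a cube of side $r$ containing $x$, and $r_1<r_2$, the Poincar\'e and H\"older inequalities give
\begin{equation}\label{means}
|\bar f(r)-f_B|\le C\|\nabla f\|_{L^N(B(x,Nr))},\qquad
|\bar f(r_2)-\bar f(r_1)|\le C\|\nabla f\|_N\Big(\log\frac{r_2}{r_1}\Big)^{1/q}.
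\end{equation}

The following subcritical estimate is classical. We recall its proof by Hedberg's method \cite{Hed}.

\begin{lemma}\label{lem-local}
Let $\nu$ be any measure satisfying \eqref{Frost}, $f\in W^{1,N}(\R^N)$, and let $B$ be a ball or a cube of diameter $r$. With $C=C(N,d,A)$,
\begin{align}
\int_Be^{|f-f_B|}\dd\nu&\le Cr^d\exp\big(C\|\nabla f\|^N_{L^N(B)}\big),\label{local}\\
\|f-f(\cdot+z)\|_{L^N(\nu)}&\le C|z|^{d/N}\|\nabla f\|_N,\qquad z\in\R^N.\label{transl}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be smooth and, by scaling, $r=1$. Put $G=\|\nabla f\|_{L^N(B)}$ and
\[
M(y)=G^{-N}\int_B|\nabla f(z)|^N|y-z|^{-d/2}\dd z .
\]
Then $\int_BM\dd\nu\le C$ by \eqref{Frost}. Splitting the integral at $|y-z|=\delta<1$, we have
\[
|f(y)-f_B|\le C\int_B\frac{|\nabla f(z)|}{|y-z|^{N-1}}\dd z
\le CG\Big(M(y)^{\frac1N}\delta^{\frac d{2N}}+\big(\log\tfrac1\delta\big)^{\frac1q}\Big).
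\]
The choice $\delta=(2+M)^{-2/d}$ and Young's inequality give $|f-f_B|\le\log(2+M)+CG^N$, hence \eqref{local}. By homogeneity, $\int_B|f-f_B|^N\dd\nu\le Cr^dG^N$. Apply this to $\nu$ and to its translate on $3Q$, where $Q$ runs over a grid of side $|z|$, and sum. This proves \eqref{transl}. These estimates define Sobolev functions $\nu$-a.e.\ by approximation, and they persist in the limit.
\end{proof}

Let $\varphi_\tau$ be a standard mollifier supported in $B_\tau$. By \eqref{transl},
\begin{equation}\label{moll}
\|f-f*\varphi_\tau\|_{L^N(\nu)}\le C\tau^{d/N}\|\nabla f\|_N .
\end{equation}
In particular $X\to L^N(\nu)$ is compact when $\nu$ has compact support.

For $\xi,\zeta\in\R^N$ put $\cD(\xi,\zeta)=|\xi+\zeta|^N-|\xi|^N-N|\xi|^{N-2}\xi\cdot\zeta$. Since $N\ge2$,
\begin{equation}\label{breg}
c\big(|\zeta|^N+|\xi|^{N-2}|\zeta|^2\big)\le\cD(\xi,\zeta)\le C\big(|\zeta|^N+|\xi|^{N-2}|\zeta|^2\big).
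\end{equation}
Let $g(y)=-a\log|y-x|$ and $S=\{r_1<|y-x|<r_2\}$. Since $a/N=a-d$, integration in polar coordinates gives the identity
\begin{equation}\label{neck}
c_0\int_S|\nabla(g+f)|^N=(a-d)\log\frac{r_2}{r_1}+\bar f(r_1)-\bar f(r_2)+c_0\int_S\cD(\nabla g,\nabla f).
\end{equation}

For $0<\epsilon\le1$ we set $L=\log(1/\epsilon)$ and define the Moser function
\[
U_{x,\epsilon}(y)=a\log_+\frac1{\max\{|y-x|,\epsilon\}}.
\]
For $w\in X$ and a cube $Q$ of side $\epsilon$, the \emph{deficit} of $Q$ is $\Delta(w,Q)=E(w)-w_Q+dL$. It controls the distance from $w$ to a Moser function.

\begin{lemma}\label{lem-def}
Let $x\in Q\cap K$, $U=U_{x,\epsilon}$, $v=w-U$ and $D=\int_{\R^N}\cD(\nabla U,\nabla v)$. Then
\[
D+\|v\|_{W^{1,N}(\R^N)}^N\le C\Delta(w,Q)+C,\qquad
|E(w)-(a-d)L-\bar v(\epsilon)|\le C|\Delta(w,Q)|+C.
\]
In particular $\Delta(w,Q)\ge-C$.
\end{lemma}

\begin{proof}
By \eqref{neck} on $\{\epsilon<|y-x|<1\}$,
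\begin{equation}\label{id}
E(w)-(a-d)L-\bar v(\epsilon)=c_0\big(D+(\iota-\eta)\|w\|_N^N\big)-\bar v(1).
\end{equation}
The left side equals $\Delta(w,Q)+w_Q-\bar w(\epsilon)$. By \eqref{means}, $|w_Q-\bar w(\epsilon)|+|\bar v(1)|\le C+C\|v\|_{W^{1,N}}$. Hence it suffices to prove
\begin{equation}\label{coer}
D+(\iota-\eta)\|w\|_N^N\ge c\big(D+\|v\|^N_{W^{1,N}}\big)-C.
\end{equation}
If $\Omega=\R^N$, this follows from \eqref{breg}, $\eta_1<1$ and $\|U\|_N\le C$.

If $\Omega$ is bounded, $v$ is supported in a fixed ball, so $\|v\|^N_{W^{1,N}}\le CD$. Fix $\eta'\in(\eta_1,\lambda(\Omega))$. We claim that $\eta'\|w\|_N^N\le D+C$, which gives \eqref{coer}. Otherwise there are sequences with $t_j=\|w_j\|_N\to\infty$, $D_j\le\eta't_j^N$ and $x_j\to x_\infty$. Up to a subsequence, $v_j/t_j$ converges weakly, and strongly in $L^N$, to some $v_\infty$. We have $\|v_\infty\|_N=1$ and $v_\infty=0$ outside $\Omega$, so $v_\infty\in X$. Outside any ball centered at $x_\infty$ the gradients $\nabla U_j$ are eventually bounded, so there $\cD(\nabla U_j,\nabla v_j)\ge|\nabla v_j|^N-C'(1+|\nabla v_j|^{N-1})$. Dividing by $t_j^N$ and integrating, we get $\|\nabla v_\infty\|_N^N\le\eta'<\lambda(\Omega)$, a contradiction.
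\end{proof}

\begin{lemma}\label{lem-two}
Let $w_2=\theta^{1/N}w_1$ with $\theta>0$. For $i=1,2$ let $Q_i$ be a cube of side $\epsilon_i=e^{-L_i}\le1$ meeting $K$, with $\Delta(w_i,Q_i)\le\Lambda_i$ and $\Lambda_i\ge1$. Then $L_2-L_1\le C(\theta\Lambda_1+\Lambda_2)$.
\end{lemma}

\begin{proof}
Write $w_i=U_i+v_i$ as in Lemma~\ref{lem-def}, assume $L_2>L_1$, and let $B=B(x_2,\epsilon_1)$. Since $|\nabla U_1|\le a/\epsilon_1$, we have $\int_B|\nabla w_1|^N\le C\Lambda_1$. Thus
\[
\omega a^N(L_2-L_1)=\int_B|\nabla U_2|^N\le C\int_B|\nabla w_2|^N+C\Lambda_2\le C(\theta\Lambda_1+\Lambda_2).\qedhere
\]
\end{proof}

\section{The sharp inequality and its concentration level}\label{sec-ineq}

Here we prove Theorem~\ref{thm-level}. All our functionals are unchanged when a function is replaced by its absolute value.

Given $0\le w\in X$, let $\mathcal S(w)$ be the family of maximal dyadic cubes $Q$ of side at most $1$ which meet $K$ and satisfy $\|\nabla w\|_{L^N(Q)}\le1$. These cubes are disjoint and finite in number, and they cover $K$.

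\begin{lemma}\label{lem-sum}
We have $\sum_{Q\in\mathcal S(w)}e^{-\Delta(w,Q)/2}\le C$ and
\begin{equation}\label{Phibound}
\Phi(w)\le C\max_{Q\in\mathcal S(w)}e^{-\Delta(w,Q)/2}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$. By Lemma~\ref{lem-two} with $\theta=1$, the cubes of $\mathcal S(w)$ with deficit at most $\Lambda$ belong to at most $C\Lambda$ generations. Fix one of them and write $w=U+v$ as in Lemma~\ref{lem-def}. If $Q\in\mathcal S(w)$ has side less than $1$, its parent $P$ satisfies $\|\nabla w\|_{L^N(P)}>1$. In each generation at most $C\Lambda$ cubes $P$ have $\|\nabla v\|_{L^N(P)}>1/2$. At most $C$ have $\|\nabla U\|_{L^N(P)}>1/2$, because $|\nabla U|\le a/|y-x|$. Also, at most $C$ unit cubes meet $K$.

Hence at most $C\Lambda^2$ cubes of $\mathcal S(w)$ have deficit at most $\Lambda$. As deficits are bounded below, the first claim follows. By \eqref{local}, $\Phi(w)\le C\sum_Qe^{-\Delta(w,Q)}$, which gives \eqref{Phibound}.
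\end{proof}

\begin{proposition}\label{prop-str}
Let $w\ge0$ and $\Phi(w)\ge\sigma>0$. There are $x\in K$ and $\epsilon\in(0,1]$ such that $v=w-U_{x,\epsilon}$ has the following properties, with constants depending also on $\sigma$.
\begin{itemize}
\item[$(i)$] $D+\|v\|_{W^{1,N}}\le C$ and $E(w)=(a-d)L+\bar v(\epsilon)+O(1)$. In particular $E(w)\le C(1+L)$, and $\|w\|_s+\|w\|_{L^s(\nu)}\le C_s$ for $N\le s<\infty$.
\item[$(ii)$] $e^{-E(w)}\int_{\{|y-x|\ge2^k\epsilon\}}e^w\dd\nu\le C2^{-ck}$ for all $k\ge0$.
\item[$(iii)$] $e^{-E(w)}\int_Fe^w\dd\nu\le C(\epsilon^{-d}\nu(F))^{1/2}$ for every Borel set $F$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Phibound} some cube has bounded deficit, so $(i)$ follows from Lemma~\ref{lem-def}, \eqref{means} and \eqref{local}. Let $S_0=B(x,\epsilon)$ and $S_i=B(x,2^i\epsilon)\setminus B(x,2^{i-1}\epsilon)$. Since $K$ is bounded, $e^{U}\le C(2^i\epsilon)^{-a}$ on $K\cap S_i$. Therefore \eqref{local}, \eqref{means} and $(i)$ give, for $s=1,2$,
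\[
e^{-sE(w)}\int_{S_i}e^{sw}\dd\nu\le C\epsilon^{d(1-s)}\,2^{-(sa-d)i}\,e^{Ci^{1/q}}.
\]
Summing with $s=1$ proves $(ii)$. Summing with $s=2$ and using the Cauchy-Schwarz inequality proves $(iii)$.
\end{proof}

We now pass from $\Phi$ to $J$. For $\|u\|=1$ put
\[
Y=\mu_d\,(1-\eta\|u\|_N^N)^{-\frac1{N-1}}|u|^q ,
\]
so that the integrand of $J(u)$ is at most $e^Y-1$. For $T>0$ let $w_T$ be the positive multiple of $|u|$ with $E(w_T)=T/(N-1)$. A direct computation gives $w_T=qT^{1/N}Y^{1/q}$. The next result shows that, apart from small values, only one level of $Y$ matters.

\begin{proposition}\label{prop-dist}
There is $T_*=T_*(u)\ge1$ such that
\[
m(T):=e^T\nu(\{Y>T\})\le C\big(e^{-cT}+e^{-c|T-T_*|}\big)\quad\mbox{for all } T>0.
\]
\end{proposition}

\begin{proof}
We have $\{Y>T\}=\{w_T>qT\}$. For $Q\in\mathcal S(w_T)$ of side $e^{-L}$ put $t_Q=(w_T)_Q-qT$ and $\Delta_Q=\Delta(w_T,Q)$, so that $\Delta_Q+t_Q=dL-T$. By \eqref{Frost} and by \eqref{local} applied to $2w_T$,
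\[
e^T\nu(Q\cap\{Y>T\})\le Ce^{T-dL}\min\{1,e^{2t_Q}\}=Ce^{-\Delta_Q-|t_Q|}.
\]
Lemma~\ref{lem-sum} yields $m(T)\le C\max_Qe^{-\Delta_Q/2-|t_Q|}\le C$. Set $\Lambda(T)=\max\{1,-\log m(T)\}$. If $m(T)>0$, there is thus a cube with $|\Delta_Q|+|dL-T|\le C\Lambda(T)$. For $T_1<T_2$, Lemma~\ref{lem-two} gives
\[
T_2-T_1\le C_1\Big(\frac{T_2}{T_1}\Lambda(T_1)+\Lambda(T_2)\Big),\qquad C_1\ge1 .
\]
Let $G=\{T:\ T\ge2C_1\Lambda(T)\}$. For $T_1,T_2\in G$ the last inequality implies
\[
|T_2-T_1|\le2C_1\big(\Lambda(T_1)+\Lambda(T_2)\big).
\]
If $G$ is empty, take $T_*=1$. Otherwise take $T_*\in G$ with $\Lambda(T_*)\le2\inf_G\Lambda$. Then $\Lambda(T)\ge|T-T_*|/(6C_1)$ on $G$, and $\Lambda(T)\ge T/(2C_1)$ outside $G$. Since $m\le Ce^{-\Lambda}$, we are done.
\end{proof}

Write $w_*=w_{T_*}$. Integrating the bound just obtained, we find $s_0>1$ such that
\begin{equation}\label{ints}
\begin{gathered}
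\int e^Y\dd\nu+\int_{\{Y\le T_*/2\}}e^{s_0Y}\dd\nu+\int_{\{Y>T_*/2\}}(Y-T_*)^2e^Y\dd\nu\le C,\\
\int e^{s_0Y}\dd\nu\le Ce^{T_*},\qquad \int_{\{Y>2T_*\}}e^Y\dd\nu\le Ce^{-cT_*}.
\end{gathered}
\end{equation}
By Taylor's formula, $0\le Y-(w_*-E(w_*))\le C(Y-T_*)^2/T_*$ on $\{Y>T_*/2\}$. Hence
\begin{equation}\label{high}
\int_{\{Y>T_*/2\}}e^Y\dd\nu\le\Phi(w_*)+\frac C{T_*}.
\end{equation}
If $\Phi(w_*)\ge\sigma$, then $Y=T_*^{-1/(N-1)}(w_*/q)^q$ and Proposition~\ref{prop-str}-$(i)$ show that $\|Y\|_{L^s(\nu)}\le C_{s,\sigma}T_*^{-1/(N-1)}$ for all $s<\infty$. Using $e^Y-1\le Ye^Y$ and H\"older's inequality on $\{Y\le T_*/2\}$, we obtain
\begin{equation}\label{upper}
\int(e^Y-1)\dd\nu\le\Phi(w_*)+C_\sigma T_*^{-\frac1{N-1}}\qquad\mbox{if }\Phi(w_*)\ge\sigma .
\end{equation}

\begin{remark}\label{rem-alt}
By \eqref{ints} and \eqref{high}, every sequence with $\|u_j\|=1$ has a subsequence along which either \emph{(A)} the functions $e^{Y}$ are uniformly integrable, or \emph{(B)} $T_*\to\infty$ and $\Phi(w_*)$ is bounded away from zero. In case \emph{(B)}, \eqref{upper} gives $\limsup_j J(u_j)\le Z$.
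\end{remark}

We also need a bound in the opposite direction. By Young's inequality, $\mu_dt^qM^{-1/(N-1)}\ge t-c_0M$ for $t\ge0$ and $M>0$. We use this with $t=|w|$ and
\[
M=\frac{\|w\|^{2N}}{\|w\|^N+\eta\|w\|_N^N}\le\|w\|^N-\eta\|w\|_N^N+\eta^2\frac{\|w\|_N^{2N}}{\|w\|^N}.
\]
For every $0\ne w\in X$ and every Borel set $F$ it gives
\begin{equation}\label{lower}
J\Big(\frac w{\|w\|}\Big)\ge\exp\Big(-E(w)-c_0\eta^2\frac{\|w\|_N^{2N}}{\|w\|^N}\Big)\int_Fe^{|w|}\dd\nu-\nu(F)+\frac{\mu_d}{\|w\|^q}\int_{\R^N\setminus F}|w|^q\dd\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-level}]
Item (1) is contained in \eqref{ints}.

\step{1}{The concentration level}
Let $u_j\rightharpoonup0$. Then $u_j\to0$ in $L^N(\nu)$, so $J(u_j)\to0$ in case (A) of Remark~\ref{rem-alt}. Hence $\limsup_jJ(u_j)\le Z$ in both cases.

Conversely, suppose $Z>0$, and take $w_j\ge0$ with $\|w_j\|\to\infty$ and $\Phi(w_j)\to Z$. By Proposition~\ref{prop-str}-$(i)$, $\epsilon_j\to0$ and $\|w_j\|_N\le C$, so $u_j=w_j/\|w_j\|\rightharpoonup0$. Now \eqref{lower} with $F=B(x_j,\sqrt{\epsilon_j})$ and Proposition~\ref{prop-str}-$(ii)$ give $\liminf_jJ(u_j)\ge Z$.

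\step{2}{Compactness}
Let $(u_j)$ be a maximizing sequence, and suppose $AD(\eta,\nu,\Omega)>Z$. Along a subsequence, case (A) holds, $u_j\rightharpoonup u$, and $\|u_j\|_N^N\to\|u\|_N^N+\beta$. Here $\beta\ge0$, $\beta=0$ if $\Omega$ is bounded, and $s:=\|u\|^N\le1-\beta$. By Vitali's theorem,
\[
AD(\eta,\nu,\Omega)=\int\Big(e^{\mu_d(1+\eta\beta+\eta\|u\|_N^N)^{\frac1{N-1}}|u|^q}-1\Big)\dd\nu ,
\]
so $u\ne0$ in $L^N(\nu)$. If $s<1$, then $(1+\eta\beta)s<1$, and therefore
\[
1+\eta\beta+\eta\|u\|_N^N<\frac1s\Big(1+\frac{\eta\|u\|_N^N}s\Big).
\]
This would give $J(u/\|u\|)>AD(\eta,\nu,\Omega)$. Thus $\|u\|=1$, and $u_j\to u$ by uniform convexity.
\end{proof}

\begin{remark}
Suppose that $\nu(B(x,\epsilon))\ge c\epsilon^d$ for some $x\in\Omega$ and a sequence $\epsilon\to0$. The functions $a\log_+(R/\max\{|y-x|,\epsilon\})$ show that $Z>0$ and that $\mu_d$ cannot be increased, so the problem is critical and noncompact. If $\Omega=\R^N$, inserting them in \eqref{lower} with $\eta=1$ and letting $\epsilon\to0$, then $R\to\infty$, gives $AD(1,\nu,\R^N)=\infty$.
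\end{remark}

\section{Extremal functions for recurrent measures}\label{sec-ext}

\subsection{Proof of Theorem~\ref{thm-main}: Maximizers at the critical exponent}
By Theorem~\ref{thm-level} it suffices to prove that $AD(\eta,\nu,\Omega)>Z$. This is clear if $Z=0$, so let $Z>0$. The value of $Z$ is nondecreasing in $\eta$, and by the bound on $\|w\|_N$ in Proposition~\ref{prop-str}-$(i)$ it is then positive also for $\eta=0$. Let $\sigma$ be half of the value at $\eta=0$. From now on constants may depend on $\sigma$, $\nu_0$ and $h$, but not on $\eta\in[0,\eta_1]$, nor on the indices $j$ and $k$ below.

Take $w_j\ge0$ with $\|w_j\|\to\infty$ and $\Phi(w_j)\to Z$, and write $w_j=U_{x_j,\epsilon_j}+v_j$ as in Proposition~\ref{prop-str}. Then $\epsilon_j\to0$. We usually omit the index $j$.

\step{1}{The region far from the core}
We claim that there is $c_1>0$ such that, for large $j$,
\begin{equation}\label{far}
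B(x,c_1)\subset\Omega\qquad\mbox{and}\qquad\nu(\{w\ge1\})\ge c_1 .
\end{equation}
Let $\epsilon\le2\delta\le1$. On $F_\delta=B(x,2\delta)\cap\{w<1\}$ we have $v<1+a\log(2\delta)$. Apply \eqref{local} to multiples of $v$ on $B(x,1)$, for $\nu$ and for Lebesgue measure. This gives
\begin{equation}\label{thin}
\nu(F_\delta)+|F_\delta|\le C_p\delta^p\qquad\mbox{for every } p>0 .
\end{equation}
If $B(x,\delta)\not\subset\Omega$, then $|F_\delta|\ge|B(x,2\delta)\setminus\Omega|\ge c\delta^N$, since $\Omega$ is Lipschitz. This contradicts \eqref{thin} for small $\delta$, and proves the first claim.

By Proposition~\ref{prop-str}-$(ii),(iii)$, there is a fixed $M$ with $\nu_0(B(x,M\epsilon))\ge c\epsilon^d$. Use \eqref{rec} with $r=2M\epsilon$ and $f(z)=(1-|z|)_+$. For each small $\delta$ and all large $j$ we get $\nu(B(x,2\delta))\ge c\delta^{\kappa d}$. Comparing with \eqref{thin} for $p=\kappa d+1$ and one fixed small $\delta$, we obtain the second claim.

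\step{2}{Choice of two annuli}
For $k\ge1$ set $\rho=2^{-k}$, $r=2^{k+1}\epsilon$ and
\[
S_{\rm o}=\{\rho<|y-x|<2\rho\},\quad S_{\rm i}=\{r/2<|y-x|<r\},\quad
b_j(k)=\int_{S_{\rm o}\cup S_{\rm i}}\cD(\nabla U,\nabla v).
\]
We have $\sum_kb_j(k)\le2D\le C$. Along a subsequence, $b_j(k)\to b(k)$ for every $k$, and $\sum_kb(k)<\infty$. Hence $kb(k)\to0$ along some sequence $k\to\infty$, to which we restrict ourselves. For each such $k$ we take $j$ so large that
\[
b:=b_j(k)=o(1/k),\quad \Phi(w)\ge Z-2^{-k},\quad r<\rho,\quad
h\le(1+2^{-k})h(x)\ \mbox{ on } K\cap B(x,r).
\]
Step 4 imposes one more smallness condition on $r$ in terms of $k$.

\step{3}{Removing the neck}
Let $\beta_{\rm o}$ and $\beta_{\rm i}$ be the means of $v$ on $S_{\rm o}$ and $S_{\rm i}$. Put $g=-a\log|y-x|$ and
\[
P_{\rm o}=-a\log\rho+\beta_{\rm o},\qquad P_{\rm i}=-a\log r+\beta_{\rm i}.
\]
Define $w_{\rm o}\in X$ to be $w$ outside $B(x,2\rho)$ and the constant $P_{\rm o}$ on $B(x,\rho)$. Define $w_{\rm i}$ on $B(x,r)$ to be $w$ on $B(x,r/2)$. On the two annuli set
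\[
w_{\rm o}=g+\beta_{\rm o}+\Big(\frac{|y-x|}\rho-1\Big)(v-\beta_{\rm o}),\qquad
w_{\rm i}=g+\beta_{\rm i}+\Big(2-\frac{2|y-x|}r\Big)(v-\beta_{\rm i}).
\]
Thus $w_{\rm i}=P_{\rm i}$ on $\partial B(x,r)$. By \eqref{breg} and the Poincar\'e inequalities with exponents $2$ and $N$, the last integral in \eqref{neck} is at most $Cb$ for both functions. Hence
\begin{align*}
c_0\int_{S_{\rm o}}|\nabla w_{\rm o}|^N&\le(a-d)\log2+\beta_{\rm o}-\bar v(2\rho)+Cb,\\
c_0\int_{S_{\rm i}}|\nabla w_{\rm i}|^N&\le(a-d)\log2+\bar v(r/2)-\beta_{\rm i}+Cb,\\
c_0\int_{\{r/2<|y-x|<2\rho\}}|\nabla w|^N&\ge(a-d)\log\frac{4\rho}r+\bar v(r/2)-\bar v(2\rho).
\end{align*}
Let $W(z)=(w_{\rm i}(x+rz)-P_{\rm i})_+$, which belongs to $W^{1,N}_0(B_1)$. Combining the three estimates,
\begin{equation}\label{split}
c_0\|\nabla w_{\rm o}\|_N^N+c_0\|\nabla W\|_N^N\le c_0\|\nabla w\|_N^N+P_{\rm o}-P_{\rm i}+d\log\frac\rho r+Cb .
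\end{equation}
Directly from the definitions, $\|\nabla w_{\rm o}\|_N^N+\|\nabla W\|_N^N\le Ck$.

Put $I=\int(e^W-1)\dd\nu_0^{x,r}$. Proposition~\ref{prop-str}-$(ii)$ gives
\[
Z-C2^{-ck}\le e^{-E(w)}\int_{B(x,r/2)}e^w\dd\nu\le(1+2^{-k})\,h(x)\,r^de^{P_{\rm i}-E(w)}(I+C).
\]
By \eqref{means}, $|\beta_{\rm i}-\bar v(\epsilon)|\le Ck^{1/q}$. So Proposition~\ref{prop-str}-$(i)$ yields $r^de^{P_{\rm i}-E(w)}\le C2^{-ck}$. Therefore, for large $k$,
\begin{equation}\label{mass}
h(x)\,r^de^{P_{\rm i}-E(w)}I\ge Z-C2^{-ck}\qquad\mbox{and}\qquad I\ge1 .
\end{equation}

\step{4}{Moving the core to a larger scale}
Let $\tau=2^{-Hk}$, with $H\ge1$. By \eqref{local}, \eqref{moll} and H\"older's inequality,
\[
\int\big|e^W-e^{W*\varphi_\tau}\big|\dd\nu_0^{x,r}\le\tau^{d/N}e^{Ck}\le2^{-k}
\]
if $H$ is a large fixed number. Set $V(z)=(W*\varphi_\tau)((1+\tau)z)$. Then $V\ge0$ vanishes outside $B_1$, and $\|\nabla V\|_N\le\|\nabla W\|_N$. Jensen's inequality and \eqref{local} for Lebesgue measure give $e^V\le\tau^{-N}e^{Ck}$. Also $|\nabla V|\le Ck/\tau$. Hence $e^V-1$ has Lipschitz constant at most $e^{Ck}$.

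Choose a fixed $H'\ge4$ such that $\delta=2^{-H'k}$ satisfies $\delta e^{Ck}\le2^{-k}$. We may assume $2r\le\delta$. Applying \eqref{rec} at the scale $(1+\tau)r$, we obtain $x'\in B(x,\delta)$, $s\in[\delta^\kappa,\delta]$ and $\mathsf R$ such that
\begin{equation}\label{newmass}
\int(e^{V\circ\mathsf R}-1)\dd\nu_0^{x',s}\ge(1+\tau)^{-d}(I-2^{-k})-2^{-k}\ge(1-C2^{-k})I .
\end{equation}
With $\rho'=\rho-\delta$, our test function is
\[
\tilde w(y)=w_{\rm o}(y)+a\log_+\frac{\rho'}{\max\{|y-x'|,s\}}+V\Big(\frac{\mathsf R(y-x')}s\Big).
\]
It belongs to $X$ by \eqref{far}. The gradients of its three terms live on disjoint sets, so
\begin{equation}\label{newen}
c_0\|\nabla\tilde w\|_N^N=c_0\|\nabla w_{\rm o}\|_N^N+(a-d)\log\frac{\rho'}s+c_0\|\nabla V\|_N^N .
\end{equation}
This lies between $ck$ and $Ck$; the upper bound is where $s\ge\delta^\kappa$ is essential. Since $\tilde w=w$ outside $B(x,2\rho)$, the Sobolev inequality bounds the $L^{2N}(B(x,1))$ norms of $w$ and $\tilde w$ by $Ck^{1/N}$. H\"older's inequality on $B(x,2\rho)$ then gives
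\begin{equation}\label{norms}
\big|\|\tilde w\|_N^N-\|w\|_N^N\big|\le Ck2^{-k},\qquad\|\tilde w\|_N\le C,\qquad ck\le\|\tilde w\|^N\le Ck .
\end{equation}

\step{5}{Conclusion}
Let $F=B(x',s)$. As $F\subset B(x,2^{-k})$, we have $h\ge(1-o(k^{-1/(N-1)}))h(x)$ on $K\cap F$. By \eqref{newmass},
\[
\int_Fe^{\tilde w}\dd\nu\ge\big(1-o(k^{-\frac1{N-1}})\big)\,h(x)\,e^{P_{\rm o}}\Big(\frac{\rho'}s\Big)^as^d\,I .
\]
By \eqref{split}, \eqref{newen} and \eqref{norms},
\[
e^{-E(\tilde w)}\ge(1-o(1/k))\,e^{P_{\rm i}-P_{\rm o}-E(w)}\Big(\frac r\rho\Big)^d\Big(\frac s{\rho'}\Big)^{a-d}.
\]
In the product the powers of $s$ cancel, and \eqref{mass} yields
\[
e^{-E(\tilde w)}\int_Fe^{\tilde w}\dd\nu\ge Z-o(k^{-\frac1{N-1}}).
\]
Moreover $\nu(B(x,2\rho))\le C2^{-dk}$, so $\int_{\R^N\setminus F}|\tilde w|^q\dd\nu\ge c_1/2$ by \eqref{far}. Inserting these bounds in \eqref{lower}, we arrive at
\[
J\Big(\frac{\tilde w}{\|\tilde w\|}\Big)\ge Z+\frac c{\|\tilde w\|^q}-\frac{C\eta^2}{\|\tilde w\|^N}-o(k^{-\frac1{N-1}}).
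\]
By \eqref{norms}, $\|\tilde w\|^{-q}$ is comparable to $k^{-1/(N-1)}$. If $N\ge3$, then $q<N$, and the right side exceeds $Z$ for large $k$. If $N=2$, the same holds as soon as $C\eta^2<c$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm-ex}: Recurrent measures}
Replacing $\delta$ by a power of $\delta$, we see that it suffices to verify the definition with the error in \eqref{rec}, the distance $|x'-x|$ and the scale $s$ all bounded by $C\delta^\gamma$, for some $\gamma>0$. We may assume that $r$ is smaller than any fixed power of $\delta$, since otherwise $(x',s)=(x,r)$ works. Recurrence in a subspace implies recurrence in $\R^N$. That the measures in (1) and (2) are nonzero and satisfy \eqref{Frost} is classical \cite{Hut,Su1,Su2}.

\begin{lemma}\label{lem-Q}
Suppose that $\cH^d$ on $K$ is a $d$-Frostman measure. Suppose also that for all $x\in K$ and $0<r\le t\le c$ there is a M\"obius or univalent holomorphic map $\psi:B(x,r)\to B(x,t)$ with $\psi(K\cap B(x,r))\subset K$ and $|\psi'(x)|\ge ct/r$. Then the measure is recurrent.
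\end{lemma}

\begin{proof}
For $r\le\delta^2$ take such a map $\psi:B(x,r/\delta)\to B(x,\delta)$. By Koebe distortion, $s=r|\psi'(x)|$ is comparable to $\delta^2$, and $\psi'=\psi'(x)(1+O(\delta))$ on $B(x,r)$. Let $x'=\psi(x)$ and $\mathsf R^{-1}=\psi'(x)/|\psi'(x)|$. The change of variables formula for $\cH^d$ gives \eqref{rec} with error $C\delta$.
\end{proof}

\noindent\textbf{Case 1:} \emph{Self-similar sets.}
Let $K=\bigcup_if_i(K)$. For a word $\alpha$, let $f_\alpha$ be the corresponding composition and $r_\alpha$ its ratio. Let $\mathcal W_\rho$ be the set of minimal words with $r_\alpha\le\rho$. By \emph{finite type} we mean that, for some $c_*>0$, the maps
\[
f_\alpha^{-1}f_\beta,\qquad\alpha,\beta\in\mathcal W_\rho,\quad\dist(f_\alpha K,f_\beta K)\le c_*\rho,\quad0<\rho<1,
\]
form a finite set. Under strong separation only the identity occurs for small $c_*$. In the other listed examples these maps are isometries of a fixed lattice with bounded translation part.

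Given $x$ and $r$, let $\rho=r/c_*$, and take $\alpha\in\mathcal W_\rho$ with $x\in f_\alpha K$. The set of the above maps $f_\alpha^{-1}f_\beta$ associated with $(\alpha,\rho)$ takes finitely many values. For each value fix once and for all a pair $(\alpha_0,\rho_0)$ realizing it. Then $f_{\alpha_0}f_\alpha^{-1}$ maps $K\cap B(x,r)$ into $K$, with ratio comparable to $1/r$. Compose it with a map $f_{\alpha'}$ such that $x\in f_{\alpha'}K$ and $r_{\alpha'}$ is comparable to a small fixed multiple of $t$. Lemma~\ref{lem-Q} applies.

\smallskip
\noindent\textbf{Case 2:} \emph{Julia sets and limit sets.}
Let $K$ be the Julia set of a hyperbolic map $R$. There is $r_1>0$ such that all inverse branches of all iterates are univalent on the disks $B(y,2r_1)$, $y\in K$. By expansion and Koebe distortion, some $R^n$ maps $B(x,r)$ univalently into $B(y,r_1)$, $y=R^n(x)$, with derivative at least $c/r$. Likewise, some inverse branch maps a disk $B(y',r_1)$, $y'\in K$, into $B(x,t)$ with derivative at least $ct$. For a fixed large $n_0$, the set $R^{-n_0}(y)$ is $r_1/2$-dense in $K$, and a branch of $R^{-n_0}$ maps $B(y,r_1)$ into $B(y',r_1)$. The composition of these three maps is the required $\psi$.

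Let $K$ be the limit set of $\Gamma$. By convex cocompactness, the points $(x,r)$ of the upper half-space with $x\in K$ and $r\le1$ stay at bounded hyperbolic distance from a fixed orbit. Hence the map $y\mapsto(y-x)/r$ equals $g_{x,r}\gamma_{x,r}$, with $\gamma_{x,r}\in\Gamma$ and $g_{x,r}$ in a fixed compact set of M\"obius maps. Since $\Gamma$ acts minimally on $K$, there is $\gamma$ in a fixed finite subset of $\Gamma$ such that $g_{x,t}\gamma g_{x,Mr}^{-1}$ sends $0$ into $B_{1/2}$. These compositions lie in a compact set independent of $M$. So, for a fixed large $M$, they send $B_{1/M}$ into $B_1$ with derivative bounded below. Take $\psi=\gamma_{x,t}^{-1}\gamma\gamma_{x,Mr}$.

\smallskip
\noindent\textbf{Case 3:} \emph{Self-similar measures.}
By strong separation, $K\cap B(x,r)\subset f_\alpha K$ for a word with $r_\alpha$ comparable to $r$. Since $p_i\le r_i^d$, \eqref{Frost} holds. Let $\alpha'$ be a prefix of $\alpha$ with $r_{\alpha'}$ comparable to $\delta$, and $\psi=f_{\alpha'}f_\alpha^{-1}$. For $F\subset f_\alpha K$ we have
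\[
\nu(\psi F)=(p_{\alpha'}/p_\alpha)\nu(F)\ge(r_{\alpha'}/r_\alpha)^d\nu(F).
\]
This gives \eqref{rec} with $x'=\psi(x)$, $s=rr_{\alpha'}/r_\alpha$ and no error.

\smallskip
\noindent\textbf{Case 4:} \emph{Submanifolds and semialgebraic sets.}
For a $C^{1,\gamma}$ submanifold, $\int f\dd\nu^{x,r}$ is within $Cr^\gamma$ of the integral of $f$ over the tangent plane. So $(x',s)=(x,\delta)$ works.

Let $K$ be semialgebraic; we use the standard facts in \cite{BCR}. Up to an $\cH^d$-null set, $K$ is a finite disjoint union of graphs of $C^1$ semialgebraic maps with bounded derivative over open subsets of coordinate $d$-planes. This gives \eqref{Frost}. For $t=(x,r)\in K\times(0,1]$ and $z\in[-1,1]^d$, let $F_t(z)$ list, for each graph of $(K-x)/r$, its point over $z$ and its area element there. Both are set to $0$ if there is no such point in $B_1$. Then $F_t(z)$ is bounded and semialgebraic in $(t,z)$. For $f$ as in \eqref{rec},
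\[
\Big|\int f\dd\nu^{t}-\int f\dd\nu^{t'}\Big|\le C\|F_t-F_{t'}\|_{L^1}.
\]

In a semialgebraic family of sets, a line meets each member in a bounded number of intervals. This has two consequences. First, the $F_t$ have uniformly bounded variation on coordinate lines, so they form a precompact subset of $L^1$. Second, if $G_0=\{|F_t-F_{t'}|>\delta\}$ contains no closed cube of side $\delta$, then $|G_0|\le C\delta$. Indeed, the sets $G_i=\{z:\ z+[0,\delta]e_i\subset G_{i-1}\}$ satisfy $|G_{i-1}\setminus G_i|\le C\delta$, and $G_d=\emptyset$.

Write $t\sim_\delta t'$ if $|x-x'|<\delta$ and $G_0$ contains no such cube. This condition is semialgebraic, and it implies $\|F_t-F_{t'}\|_{L^1}\le C\delta$. It holds whenever $|x-x'|<\delta$ and $\|F_t-F_{t'}\|_{L^1}<\delta^{d+1}$. By precompactness, $K\times(0,\delta]$ is thus a finite union of sets of pairwise related points. Hence
\[
\varrho(\delta)=\inf_{t\in K\times(0,\delta]}\ \sup\{s\le\delta:\ t\sim_\delta(x',s)\mbox{ for some }x'\in K\}>0 .
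\]
By the Tarski-Seidenberg theorem $\varrho$ is semialgebraic. Being positive, it exceeds some power $\delta^\kappa$ near $0$. This is recurrence.

\smallskip
\noindent\textbf{Case 5:} \emph{Power weights.}
The case $d=N$ is covered by Case 4. If $d<N$, fix $M\ge1$ with $M(N-d)\ge1$, and let $r\le\delta^{M+2}$. If $|x|\ge r\delta^{-M}$, then $\nu^{x,r}(B_1)\le C\delta$ and there is nothing to prove. Otherwise take $s=\delta^{M+2}$ and $x'=sx/r$. Then $|x'-x|\le\delta^2$ and $\nu^{x',s}=\nu^{x,r}$ on $B_1$. \qed

\section{Proof of Theorem~\ref{thm-non}: Measures without maximizers}\label{sec-non}

In this section $\Omega=B_1$ and $\eta=0$. We indicate the measure by a subscript. Recall that $AD(0,\nu,\Omega)\ge Z_\nu$ by Theorem~\ref{thm-level}.

\begin{lemma}\label{lem-trans}
Let $\nu$ and $\gamma$ be $d$-Frostman measures, with $\gamma$ carried by $B_1$. Suppose that $z_i\to0$, $t_i\to0$, and $\liminf_i\int f\dd\nu^{z_i,t_i}\ge\int f\dd\gamma$ for all $0\le f\in C_c(B_1)$. Then $Z_\nu\ge\sup_X\Phi_\gamma$.
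\end{lemma}

\begin{proof}
For a continuous $0\le w\in X$ put
\[
w_i(y)=a\log_+\frac{1-|z_i|}{\max\{|y-z_i|,t_i\}}+w\Big(\frac{y-z_i}{t_i}\Big).
\]
Then $\|w_i\|\to\infty$ and $\Phi_\nu(w_i)\ge(1-|z_i|)^de^{-E(w)}\int_{B_1}e^w\dd\nu^{z_i,t_i}$. Hence $Z_\nu\ge\Phi_\gamma(w)$, and we conclude by density.
\end{proof}

\subsection{The optimal modulus of continuity}
Let $Z_0=\sup_X\Phi_{\nu_0}\in(0,\infty)$. Lemma~\ref{lem-trans} with $z_i=0$ and $t_i=t^i$ gives $AD(0,h_M\nu_0,\Omega)\ge Z_0$. Suppose that there are maximizers $u_M$ for a sequence $M\to\infty$. Let $Y$ and $T_*$ be associated with $u_M$ and the measure $\nu_0$.

Since $h_M\le1$ and $h_M\to0$ $\nu_0$-a.e., case (A) of Remark~\ref{rem-alt} is impossible. So, along a subsequence, $\theta=T_*^{-1/(N-1)}\to0$, and $\int(e^Y-1)\dd\nu_0\le Z_0+C\theta$ by \eqref{upper}. Let $B$ be the ball of radius $e^{-3T_*/d}$ centered at $0$. By \eqref{Frost} and \eqref{ints},
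\[
\int_Be^Y\dd\nu_0\le Ae^{-T_*}+Ce^{-cT_*}\le C\theta .
\]
Outside $B$ we have $h_M\le e^{-cM\theta}$. Therefore
\[
Z_0\le J_{h_M\nu_0}(u_M)\le e^{-cM\theta}Z_0+C\theta .
\]
This implies $\min\{1,M\theta\}\le C\theta$, which is impossible as $\theta\to0$ and $M\to\infty$. Item (1) is proved.

\subsection{Two Cantor sets}
Let $\gamma_b$ be $\cH^d$ on $3^{-\ell}(\cC-b)$, for $b\in\cC$ and $\ell\ge1$. The constants of Section~\ref{sec-ineq} for $\gamma_0$ and $\gamma_0+\gamma_b$ do not depend on $b$ or $\ell$. Let $Z_*\in(0,\infty)$ be the supremum of $\Phi_\gamma(w)$ over all $w\in X$ and all measures $\gamma$ given by $\cH^d$ on a set $3^{-m}\cC+z\subset B_{1/2}$, $m\ge1$. We expand $b$ in base $3$ with digits $0$ and $2$. Let $\cC_n$ be the set of $b\in\cC$ whose expansion has no $n$ consecutive zeros.

\step{1}{Rational translations}
Let $b$ be rational and $K=\cC\cup(\cC-b)$. Define the type of $I=[i3^{-k},(i+1)3^{-k}]$ to be the set $(3^kK-i)\cap[-1,2]$. There are finitely many types, since $3^kb$ takes finitely many values modulo $1$. The type of an interval determines those of its three children. Deleting repetitions along a chain of intervals, we see that any type occurring among the descendants of an interval $I_0$ occurs within a bounded number of generations.

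Take $I\ni x$ of length comparable to $r$ and at least $r$, and an ancestor $I_0$ of length comparable to $t$ and less than $t/2$. The homothety from $I$ onto an early descendant of $I_0$ of the same type satisfies the hypothesis of Lemma~\ref{lem-Q}. (If $r$ is comparable to $t$, use the identity.) Thus $\nu_b$ is recurrent, and Theorem~\ref{thm-main} gives a maximizer.

\step{2}{Separation}
Write $3^kb=2i+\tau_k$, where $\tau_k\in[0,1]$ is formed by the digits after the $k$th. After multiplication by $3^k$, each interval of generation $k$ of $\cC$ is an even translate of $[0,1]$, and $\cC-b$ is contained in $[-\tau_k,1-\tau_k]+2\mathbb Z$. If one of the digits $k+1,\dots,k+n$ equals $2$, then $\tau_k\ge2\cdot3^{-n}$. In that case $[1-3^{-n},1-2\cdot3^{-n-1}]$ is at distance at least $3^{-n-1}$ from $[-\tau_k,1-\tau_k]+2\mathbb Z$.

Hence, for $b\in\cC_n$, every interval in the construction of $\cC$ contains one, $n+1$ generations later, whose distance from $\cC-b$ is at least its length. By iteration, in an interval of length $l$ the points within distance $3^{-m(n+1)}l$ of $\cC-b$ carry at most the fraction $(1-2^{-n-1})^m$ of its measure. The same argument shows that $\cH^d(\cC\cap(\cC-b))=0$, and so $\nu_b=\gamma_0+\gamma_b$, whenever $b$ has infinitely many digits $2$.

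\step{3}{A uniform gap}
We claim that there is $g_n>0$, independent of $\ell$, such that
\begin{equation}\label{gap}
\Phi_{\gamma_0}(w)+\Phi_{\gamma_b}(w)\le2Z_*-g_n\qquad\mbox{for all } b\in\cC_n,\ w\in X.
\end{equation}
We may assume that $w\ge0$ and $\Phi_{\gamma_0}(w)\ge Z_*/2$. Take $x$ and $\epsilon$ from Proposition~\ref{prop-str} for $\gamma_0$, and let $\pi$ be the probability measure proportional to $e^w\gamma_0$. By $(ii)$, there is a fixed $M$ such that $B=B(x,M\epsilon)$ has $\pi(B)\ge3/4$. By $(iii)$, $\epsilon\le C3^{-\ell}$. So $B\cap\supp\gamma_0$ is covered by boundedly many construction intervals of length comparable to $\epsilon$.

By Step 2 and $(iii)$, there is $\theta_n>0$ such that the points of $B\cap\supp\gamma_0$ at distance at least $\theta_n\epsilon$ from $\supp\gamma_b$ have $\pi$-measure at least $1/2$. Choose $0\le\phi\in X$ equal to $1$ at these points, vanishing on $\supp\gamma_b$ and outside $B(x,2M\epsilon)$, with $|\nabla\phi|\le C_n/\epsilon$. Since $\|\nabla w\|_{L^N(B(x,2M\epsilon))}\le C$, \eqref{breg} gives
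\[
E(w+t\phi)+E(w-t\phi)-2E(w)\le C_nt^2,\qquad0<t<1 .
\]
By Jensen's inequality,
\[
Z_*^2\ge\Phi_{\gamma_0}(w+t\phi)\,\Phi_{\gamma_b}(w-t\phi)\ge e^{t/2-C_nt^2}\,\Phi_{\gamma_0}(w)\,\Phi_{\gamma_b}(w).
\]
Taking $t$ small, we see that one of the last two factors is at most $e^{-c_n}Z_*$. The other is at most $Z_*$, and \eqref{gap} follows.

\step{4}{Choice of the translation}
Let $C_*$ be the constant in \eqref{upper} for $\sigma=Z_*$. Choose $T_n\uparrow\infty$ with $C_*T_n^{-1/(N-1)}<g_n/2$. The measure $\gamma_0+\gamma_b$ has total mass at most $C2^{-\ell}$. If $J_{\gamma_0+\gamma_b}(u)\ge2Z_*$, then \eqref{ints}, \eqref{high} and H\"older's inequality give
\[
2Z_*\le Ce^{T_*}2^{-c\ell},\qquad 2Z_*\le C2^{-c\ell}+\Phi_{\gamma_0+\gamma_b}(w_*)+C/T_* .
\]
Fix $\ell$ so large that these force $T_*\ge T_1$ and $\Phi_{\gamma_0+\gamma_b}(w_*)\ge Z_*$. By \eqref{upper}, any such $u$ satisfies
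\begin{equation}\label{force}
T_*\ge T_1\qquad\mbox{and}\qquad2Z_*\le\Phi_{\gamma_0}(w_*)+\Phi_{\gamma_b}(w_*)+C_*T_*^{-\frac1{N-1}}.
\end{equation}

By Lemma~\ref{lem-local}, there is $\delta_n>0$ such that $|\Phi_{\gamma_b}(w)-\Phi_{\gamma_{b'}}(w)|\le g_n/2$ whenever $|b-b'|\le\delta_n$ and $E(w)\le T_{n+1}$. Choose integers $k_n$ with $k_{n+1}>k_n+n$ and $3^{-k_n}\le\delta_n$. There are uncountably many such sequences. Let $b$ have the digit $0$ at the places $k_n+1,\dots,k_n+n$, for all $n\ge1$, and the digit $2$ elsewhere. Then $\nu_b=\gamma_0+\gamma_b$ and $\tau_{k_n}\to0$.

Let $\gamma$ be $\cH^d$ on $3^{-m}\cC+z\subset B_{1/2}$, and put $t_n=3^{m-\ell-k_n}$ and $z_n=-t_nz$. Then $\nu_b^{z_n,t_n}$ dominates the sum of $\gamma$ and its translate by $-3^{-m}\tau_{k_n}$. Lemma~\ref{lem-trans}, applied to $2\gamma$, yields $AD(0,\nu_b,\Omega)\ge2Z_*$.

Suppose that $u$ is a maximizer. Then \eqref{force} holds, and $T_n\le T_*\le T_{n+1}$ for some $n$. Replace all the digits of $b$ after the $k_n$th by $2$. We obtain $b'\in\cC_n$ with $|b-b'|\le\delta_n$. From \eqref{gap} and \eqref{force},
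\[
2Z_*\le(2Z_*-g_n)+\frac{g_n}2+C_*T_n^{-\frac1{N-1}}<2Z_* .
\]
This contradiction proves item (2). \qed

\end{document}
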